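\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\e}{\mathbf{e}}
\newcommand{\ep}{\mathbf{e}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sumred}{\sum_{\substack{0\le c<k\\ (c,k)=1}}}

\title{\bf A short proof of Garaev's large sieve inequality for
$\lambda^{s_n}$ modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix an integer $\lambda\ge 2$. We give a short, elementary and
self-contained proof of Garaev's large sieve inequality for
$\lambda^{s_n}$, where $s_1<s_2<\ldots$ are positive integers. It does
not use the Heath-Brown--Konyagin bound for Gauss sums, and it yields a
slightly stronger inequality. In the resulting equidistribution theorem
for almost all primes, the condition $s_n\le n^{15/14+o(1)}$ is relaxed
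to $s_n\le n^{13/12+o(1)}$.
\end{abstract}

\section{Notation}

We keep the notation of~\cite{Gar}:

\medskip

$\lambda\ge 2$ is a fixed integer;

\medskip

$X\ge 2$ and $\Delta>0$ are real numbers, and $T$ is a positive integer;

\medskip

$s_1<s_2<\ldots$ are positive integers and $\gamma_1,\gamma_2,\ldots$ are
complex numbers of modulus at most $1$, both sequences being allowed to
vary with $X,T,\Delta$;

\medskip

$p$ is a prime, and for $p\nmid\lambda$ the order of $\lambda$ modulo $p$
is $t_p$;

\medskip

$\cE=\{p\le X:\ p\nmid\lambda,\ t_p>\Delta\}$.

\medskip

We write $\tau$ for the divisor function, $\pi(X)$ for the prime counting
function, $(a,b)$ for the greatest common divisor and $[x]$ for the
integer part. We put $\e(z)=e^{2\pi iz}$, $\ep(z)=\e(z/p)$ and
$$
\sigma_p(a)=\sum_{n\le T}\gamma_n\ep(a\lambda^{s_n}),\qquad
W=\sum_{p\in\cE}\frac{1}{\tau(p-1)}\max_{(a,p)=1}|\sigma_p(a)|^2 .
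$$
As in~\cite{Gar}, constants implied by $\ll$ are allowed to depend on
$\lambda$, and on the number $\varepsilon$ and the sequence $\nu_n$ where
these occur.

\section{Introduction}

The distribution of Mersenne numbers modulo a prime was studied by Banks,
Conflitti, Friedlander and Shparlinski~\cite{BCFS} and by
Bourgain~\cite{Bourg}. Garaev and Shparlinski~\cite{GaSh} saw that, on
average over the modulus, the large sieve handles $\lambda^{s_n}$ for
every sufficiently dense sequence $s_n$. Garaev~\cite{Gar} then reached
sparse sequences. His main theorem states that, for $\Delta>X^{1/3}$ and
every $L>0$,
\begin{equation}
\label{eqn:garaev}
W\ll\left(X+s_TX^{1/7}\Delta^{-3/7}L+TL^{-7/4}\right)XT.
\end{equation}

His proof expands $\ep(a\lambda^x)$ in a Fourier series modulo $t_p$ and
divides the frequencies into two ranges. In one range it uses
Titchmarsh's bound for $\sum\tau(p-1)$ and the estimate of Heath-Brown
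and Konyagin~\cite{HBK} for Gauss sums, which rests on Stepanov's method.
In the other it uses the large sieve, after a dyadic decomposition
according to the size of $t_p$.

Chang, Kerr and Shparlinski~\cite{CKS} refined this argument by bringing
in a bound for Gauss sums valid for almost all
primes~\cite[Theorem~5.5]{KS}. They also found a second argument, based
on duality and a theorem of Bourgain and Chang on Gauss sums modulo a
product of two primes. For $T=X^{1+\varepsilon}$ they can take $s_T$
almost as large as $T^2$, far beyond the range considered here. Their
bounds lose a factor $X^{o(1)}$, so they do not
contain~\eqref{eqn:garaev}, which is already useful for
$T=[X(\log X)^{2+\varepsilon}]$.

Here we prove~\eqref{eqn:garaev} from first principles. We retain
Garaev's Fourier expansion and his grouping of frequencies by
denominator. The simplification comes from the following observation. If
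every Fourier coefficient has squared modulus at most $\eta$, then the
frequencies with denominator $k$ carry $\ell^2$-mass at most
$\min\{1,k\eta\}$, and they occur for at most $X/k$ primes. The factor
$k$ cancels, and all frequencies can be treated at once with the weight
$\min\{1/k,\eta\}$. This is efficient enough that a weak value of $\eta$,
obtained for most $p$ by counting prime divisors, suffices. Stepanov's
method, Titchmarsh's bound, the two ranges and the dyadic decomposition
all drop out of the proof.

Our two lemmas use known techniques and are proved in full.
Lemma~\ref{lem:sieve} is Gallagher's proof of the large
sieve~\cite{Gal}, run with intervals of varying length; weighted
inequalities of this kind appear in Montgomery and Vaughan~\cite{MV}.
Lemma~\ref{lem:gauss} combines the usual reduction of a Gauss sum to an
additive congruence (see~\cite{KS}) with a count of prime divisors as in
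Erd\H{o}s and Murty~\cite{ErdMur}. Garc\'{\i}a~\cite{Garcia} made the
same count for sums of two Fibonacci numbers. The idea of setting aside
the few primes with a large Gauss sum is present in~\cite{CKS}.

\section{Results}

We prove~\eqref{eqn:garaev} in the following sharper form.

\begin{theorem}
\label{thm:main}
For all $\Delta>0$ and $L>0$ we have
$$
W\ll\left(X+s_TX^{1/6}\Delta^{-1/2}L+TL^{-2}\right)XT.
$$
\end{theorem}

Suppose that $\Delta>X^{1/3}$. Then
$$
X^{1/6}\Delta^{-1/2}=(X\Delta^{-3})^{1/6}\le
(X\Delta^{-3})^{1/7}=X^{1/7}\Delta^{-3/7}.
$$
For $L\ge 1$ we also have $L^{-2}\le L^{-7/4}$, so
Theorem~\ref{thm:main} implies~\eqref{eqn:garaev} term by term. For $L<1$
the bound~\eqref{eqn:garaev} follows from the trivial estimate
$W\le XT^2$. Thus we recover Garaev's theorem in its whole range.

\begin{cor}[Garaev]
\label{cor:garaev}
The bound~\eqref{eqn:garaev} holds for all $\Delta>X^{1/3}$ and $L>0$.
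\end{cor}

We now repeat Garaev's deduction of equidistribution with the new
exponents. This application needs two outside facts. By~\cite{ErdMur},
for any given function $\rho(X)\to0$, all but $o(\pi(X))$ primes $p\le X$
have $t_p>X^{1/2+\rho(X)}$. By~\cite{Tit},
$\sum_{p\le X}\tau(p-1)\ll X$.

Fix $\varepsilon>0$ and a sequence $\nu_n\to0$, and assume that
\begin{equation}
\label{eqn:growth}
s_n\le n^{13/12+\nu_n}\qquad (n\ge 2).
\end{equation}
For large $X$ choose
$$
T=[X(\log X)^{2+\varepsilon}],\qquad L=(\log X)^{1+\varepsilon/2},\qquad
\Delta=X^{1/3}T^{1/6+2\nu_T}L^6 .
$$
Then $s_TX^{1/6}\Delta^{-1/2}L\le TL^{-2}\le X$, and
Theorem~\ref{thm:main} gives $W\ll X^2T$. Since $\Delta=X^{1/2+o(1)}$,
all but $o(\pi(X))$ primes $p\le X$ lie in $\cE$ and satisfy
$\tau(p-1)\le L$. Among these, the number with
$\max_{(a,p)=1}|\sigma_p(a)|>T(\log X)^{-\varepsilon/5}$ is at most
$$
LWT^{-2}(\log X)^{2\varepsilon/5}\ll X(\log X)^{-1-\varepsilon/10}
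=o(\pi(X)).
$$
This proves the next statement.

\begin{cor}
\label{cor:distr}
Assume~\eqref{eqn:growth} and put $T=[X(\log X)^{2+\varepsilon}]$. As
$X\to\infty$, all but $o(\pi(X))$ primes $p\le X$ satisfy
$$
\max_{(a,p)=1}\Big|\sum_{n\le T}\ep(a\lambda^{s_n})\Big|\le
T(\log X)^{-\varepsilon/5}.
$$
\end{cor}

By Weyl's criterion, the fractional parts $\{\lambda^{s_n}/p\}$,
$n\le T$, are therefore asymptotically equidistributed for almost all
$p\le X$.

\section{Lemmas}

Put
$$
F(\theta)=\sum_{n\le T}\gamma_n\e(s_n\theta),\qquad
V(k)=\sumred|F(c/k)|^2 .
$$

\begin{lemma}
\label{lem:sieve}
For every $\eta>0$,
$$
\sum_{k\le X}\min\{1/k,\eta\}\,V(k)\le (X+4\pi\eta s_T)T.
$$
\end{lemma}

\begin{proof}
To each reduced fraction $c/k\in[0,1)$ with $k\le X$ attach the interval
$I=[c/k,\,c/k+1/(kX))\subset[0,1)$. Any other such fraction $c'/k'$ is at
distance at least $1/(kk')\ge 1/(kX)$ from $c/k$, so these intervals are
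disjoint. For $u\in I$ we have $|F(c/k)|^2\le|F(u)|^2+2\int_I|FF'|$, and
averaging over $u\in I$ gives
$$
|F(c/k)|^2\le kX\int_I|F|^2+2\int_I|FF'|.
$$
Multiply by $\min\{1/k,\eta\}$ and sum over all the fractions. The result
is at most
$$
X\int_0^1|F|^2+2\eta\int_0^1|FF'|.
$$
By Parseval's identity, $\int_0^1|F|^2\le T$ and
$\int_0^1|F'|^2\le(2\pi s_T)^2T$, so Cauchy's inequality finishes the
proof.
\end{proof}

For $p\in\cE$, $(a,p)=1$ and $\theta=b/t_p$ with an integer
$0\le b<t_p$, let
$$
g_{p,a}(\theta)=\frac1{t_p}\sum_{x=1}^{t_p}\ep(a\lambda^x)\e(-\theta x).
$$
These are the Fourier coefficients of the $t_p$-periodic function
$\ep(a\lambda^x)$. Let $G_p$ be the maximum of $|g_{p,a}(\theta)|$ over
all such $a$ and $\theta$.

\begin{lemma}
\label{lem:gauss}
We have
$$
\sum_{p\in\cE}G_p^4\ll X^{4/3}\Delta^{-1}.
$$
\end{lemma}

\begin{proof}
For an integer $H\ge1$, let $J_p(H)$ be the number of solutions of
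$$
\lambda^{h_1}+\lambda^{h_2}\equiv\lambda^{h_3}+\lambda^{h_4}\pmod p,
\qquad 1\le h_1,h_2,h_3,h_4\le H.
$$
The summand in $g_{p,a}(\theta)$ has period $t_p$, so we may replace $x$
by $x+h$ and average over $1\le h\le H$. H\"older's inequality then gives
$$
|g_{p,a}(\theta)|^4\le\frac1{t_pH^4}\sum_{x=1}^{t_p}
\Big|\sum_{h=1}^H\e(-\theta h)\ep(a\lambda^x\lambda^h)\Big|^4 .
$$
The residues $y=a\lambda^x$ are distinct modulo $p$. Extending the outer
sum to all residues $y$ and using orthogonality, we get
\begin{equation}
\label{eqn:moment}
G_p^4\le\frac{pJ_p(H)}{t_pH^4}.
\end{equation}

Take $H=[X^{1/3}]$. If $u\le v$, then
$\lambda^v<\lambda^u+\lambda^v\le\lambda^{v+1}$, so the integer
$\lambda^u+\lambda^v$ determines $v$, and hence $u$. Thus
$\lambda^{h_1}+\lambda^{h_2}-\lambda^{h_3}-\lambda^{h_4}$ vanishes for at
most $2H^2$ quadruples. For any other quadruple it is a nonzero integer
of modulus less than $2\lambda^H$, and so has $O(H)$ prime divisors.
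Therefore
$$
\sum_{p\in\cE}J_p(H)\ll XH^2+H^5\ll XH^2 .
$$
As $p/t_p\le X/\Delta$ for $p\in\cE$, summing~\eqref{eqn:moment} gives
$$
\sum_{p\in\cE}G_p^4\ll X^2\Delta^{-1}H^{-2}\ll X^{4/3}\Delta^{-1},
$$
as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $\eta>0$, let $p\in\cE$ satisfy $G_p^2\le\eta$, and let $(a,p)=1$.
Write the frequencies $b/t_p$ in lowest terms. Fourier inversion at the
points $x=s_n$ gives
$$
\sigma_p(a)=\sum_{k\mid t_p}\ \sumred g_{p,a}(c/k)F(c/k).
$$
For each $k\mid t_p$ we have
$$
\sumred|g_{p,a}(c/k)|^2\le\min\{1,k\eta\},
$$
the first bound by Parseval's identity and the second because there are
at most $k$ terms. Since $t_p\mid p-1$, Cauchy's inequality in $k$ and
then in $c$ yields
$$
|\sigma_p(a)|^2\le\tau(p-1)\sum_{k\mid p-1}\min\{1,k\eta\}\,V(k).
$$
The right side does not depend on $a$, and a given $k$ divides $p-1$ for
at most $X/k$ primes $p\le X$. Hence, by Lemma~\ref{lem:sieve},
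\begin{equation}
\label{eqn:good}
\begin{split}
\sum_{\substack{p\in\cE\\ G_p^2\le\eta}}\frac1{\tau(p-1)}
\max_{(a,p)=1}|\sigma_p(a)|^2
&\le X\sum_{k\le X}\min\{1/k,\eta\}\,V(k)\\
&\le(X+4\pi\eta s_T)XT.
\end{split}
\end{equation}

Now take $\eta=X^{1/6}\Delta^{-1/2}L$. By Lemma~\ref{lem:gauss}, the
number of $p\in\cE$ with $G_p^2>\eta$ is
$\ll X^{4/3}\Delta^{-1}\eta^{-2}=XL^{-2}$. Each of them contributes at
most $T^2$ to $W$. Adding their contribution to~\eqref{eqn:good} proves
the theorem. \qed

\section{Individual bounds for Gauss sums}

The work of Heath-Brown and Konyagin was not needed above. We close by
recording what it gives when inserted in~\eqref{eqn:good}. They
proved~\cite[Lemma~3]{HBK} that in a subgroup of $\mathbb{F}_p^*$ of
order $t<p^{2/3}$ the equation $x_1+x_2=x_3+x_4$ has $O(t^{5/2})$
solutions, with an absolute constant. For $t_p<p^{2/3}$,
inequality~\eqref{eqn:moment} with $H=t_p$ therefore shows that
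$$
G_p^2\ll p^{1/2}t_p^{-5/4}.
$$
This also holds for $t_p\ge p^{2/3}$, because the proof
of~\eqref{eqn:moment}, with $H=t_p$ and squares in place of fourth
powers, gives $G_p^2\le pt_p^{-2}$. So if $\eta$ is a large constant
multiple of $X^{1/2}\Delta^{-5/4}$, the sum in~\eqref{eqn:good} runs over
all of $\cE$, and we obtain the following.

\begin{theorem}
\label{thm:individual}
For every $\Delta>0$ we have, with an absolute implied constant,
$$
W\ll\left(X+s_TX^{1/2}\Delta^{-5/4}\right)XT.
$$
\end{theorem}

In particular, Corollary~\ref{cor:distr} remains true with $9/8$ in place
of $13/12$ in~\eqref{eqn:growth}. Indeed, the choice
$\Delta=(T^{9/8+\nu_T}X^{-1/2})^{4/5}=X^{1/2+o(1)}$ again gives
$W\ll X^2T$, and the rest of the deduction is unchanged.

\end{document}
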